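\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\A{\mathcal{A}}
\newcommand\CV{\mathcal{V}}
\newcommand\CB{\mathcal{B}}
\newcommand\CE{\mathcal{E}}
\newcommand\CF{\mathcal{F}}
\newcommand\CJ{\mathcal{J}}
\newcommand\CR{\mathcal{R}}
\newcommand\BH{\mathbf{H}}
\newcommand\BD{\mathbf{D}}
\newcommand\BW{\mathbf{W}}
\newcommand\eps{\varepsilon}
\newcommand\dimH{\dim_{\mathcal{H}}}
\newcommand\ext{\mathrm{d}}
\newcommand\del{\partial}
\newcommand\Err{\mathrm{Err}}
\newcommand\res{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
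\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The branch set bound via penalisation]{The Branch Set Bound for Stationary Varifolds with Epsilon-Regularity via Penalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krummel, Minter and Wickramasekera proved that, in any class of stationary integral $n$-varifolds with an $\eps$-regularity property near planes of multiplicity at most $Q$, the branch points of density at most $Q$ form a set of Hausdorff dimension at most $n-2$. We give a short proof of this theorem, for every $Q$ and in every dimension and codimension.

In place of Almgren's center manifold we use the minimiser of one convex functional: area plus the $3/2$ power of the distance to the average of the sheets. Points at which the sheets separate at a finite order are treated with Weiss' formula, and contact of infinite order is excluded by a Carleman estimate. The proof needs no Whitney decomposition, no planar frequency function and no limiting linear problem, and hence no Young measures.
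\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A singular point of a stationary integral $n$-varifold $V$ is a \emph{branch point} if some tangent cone there is supported on a plane. Stratification by tangent cones says nothing about the size of the set $\CB_V$ of such points. The difficulty is that the sheets of $V$ may be far closer to one another than to any plane, so that linearising about a plane loses the singularity. For area minimising currents, Almgren \cite{Alm00} overcame this by constructing a \emph{center manifold}, a $C^3$ approximation to the average of the sheets which is glued together from local pieces; see also De~Lellis--Spadaro \cite{DLS16a, DLS16b}. Hirsch--Spolaor \cite{HS24} carried this method over to stationary two-valued Lipschitz graphs, and bounded the dimension of their singular set by $n-1$.

Krummel--Minter--Wickramasekera \cite{KMW26} showed that the sharp bound $n-2$ for the branch set holds whenever an $\eps$-regularity theorem is available. This covers stationary two-valued Lipschitz graphs \cite{BKMW25}, a class of stable hypersurfaces containing the minimisers mod $p$ \cite{MW24}, and stationary $C^{1,\alpha}$ multi-valued graphs \cite{Luc26a}. Their proof uses the planar frequency function to treat the branch points of planar frequency different from $2$. For the remaining points it builds a center manifold from a Whitney decomposition, establishes a second monotonicity formula, and studies blow-ups which are multi-valued gradient Young measures.

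Proofs without a center manifold are known in special cases. Simon--Wickramasekera \cite{SW16} treat two-valued $C^{1,\alpha}$ graphs, and Minter--Stanbury \cite{MS26} and Luchese \cite{Luc26b} treat situations in which the sheets turn out to be individually smooth. In another direction, the preprint \cite{OAI26} gives the bound $n-1$ for the singular set of an arbitrary stationary integral varifold, using reference surfaces glued from local minimal graphs. That result does not give the bound $n-2$ for branch points, and we do not use it.

The purpose of this paper is to prove the theorem of \cite{KMW26} by a direct argument which rests only on linear elliptic estimates and integration by parts.

\subsection{Main results}

Fix integers $n\geq2$ and $k,Q\geq1$. Let $P_0:=\{0\}^k\times\R^n$ and $\eta_{Y,\rho}(Y'):=(Y'-Y)/\rho$. Balls in $\R^n$ are denoted $B_r(x)$, with $B_r:=B_r(0)$, and $\mathbf{v}(u)$ is the varifold carried by the graph of a Lipschitz multi-valued function $u$.

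\begin{defn}\label{defn:class}
A class $\CV$ of stationary integral $n$-varifolds in $B^{n+k}_2(0)$ is \emph{admissible up to multiplicity $Q$} if the following hold for some $\eps,\alpha\in(0,1)$ and $C_0<\infty$.
\begin{enumerate}
\item[(H1)] If $V\in\CV$, $\Gamma\in SO(n+k)$ and $0<2\rho<2-|Y|$, then $(\Gamma\circ\eta_{Y,\rho})_\#V\res B_2^{n+k}(0)\in\CV$.
\item[(H2)] Suppose $V\in\CV\setminus\{0\}$ has $\|V\|(B^{n+k}_2(0))<(Q+\frac12)\omega_n2^n$ and
\[
\hat E_V^2:=\int_{\R^k\times B_1}\dist^2(\cdot,P_0)\,\ext\|V\|<\eps^2 .
\]
Put $\widetilde V:=V\res B^{n+k}_{15/8}(0)$. Then there are $Q'\in\{1,\dots,Q\}$ and $u:B_{1/2}\to\A_{Q'}(\R^k)$ such that:
\begin{enumerate}
\item[(a)] $\widetilde V\res(\R^k\times B_{1/2})=\mathbf{v}(u)$ and $\sup|u|+\Lip(u)\leq C_0\hat E_V$;
\item[(b)] at each singular point $Y=(y,x)\in\R^k\times B_{1/2}$ of $\widetilde V$ of density $Q'$, the tangent cone $\mathbf{C}_Y$ is unique, and for $0<r<1/4$,
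\[
\int_{\R^k\times B_r(x)}\dist^2(\cdot,Y+\spt\|\mathbf{C}_Y\|)\,\ext\|\widetilde V\|\leq C_0\hat E_V^2\,r^{n+2+2\alpha}.
\]
\end{enumerate}
\end{enumerate}
\end{defn}

These conditions are among the hypotheses of \cite[Theorem A]{KMW26}. That theorem also assumes closure under weak limits and disjoint decomposition, generalised-$C^{1,\alpha}$ regularity of $u$, and further properties of the tangent cones, none of which we need. It is therefore contained in the following statement.

\begin{thmx}\label{thm:main}
Let $\CV$ be admissible up to multiplicity $Q$ and let $V\in\CV$. Then
\[
\dimH\big(\CB_V\cap\{\Theta_V\leq Q\}\big)\leq n-2
\qquad\text{and}\qquad
\dimH\big(\sing(V)\cap\{\Theta_V<Q+1\}\big)\leq n-1 .
\]
\end{thmx}

We deduce this from a statement about a single graph.

\begin{thmx}\label{thm:graph}
There is $\eps_0=\eps_0(n,k,Q)>0$ with the following property. Let $u:B_1\to\A_Q(\R^k)$ be Lipschitz, with $|Du|\leq\eps_0$ a.e.\ and $\mathbf{v}(u)$ stationary in $\R^k\times B_1$. Suppose that for some $K<\infty$,
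\begin{equation}\label{E:grad}
|Du(x)-D\ell|^2\leq K\rho^{-n-2}\int_{B_\rho(x)}|u-\ell|^2
\end{equation}
whenever $u$ is differentiable at $x$, $B_\rho(x)\subset B_1$, and $\ell:\R^n\to\R^k$ is affine with $|D\ell|\leq1$. Given $\alpha\in(0,1)$, let $\CF$ be the set of $x\in B_1$ for which there is an affine $\ell_x$ with
\begin{equation}\label{E:flat}
\int_{B_r(x)}|u-\ell_x|^2=O(r^{n+2+2\alpha})\qquad\text{as }r\downarrow0 .
\end{equation}
Then every point of $\CF$, apart from a set of Hausdorff dimension at most $n-2$, has a neighbourhood on which $u=Q\llbracket h\rrbracket$ for a smooth solution $h$ of the minimal surface system.
\end{thmx}

\begin{remark}
The proof in \cite{KMW26} yields more than its main theorem states, notably homogeneous tangent maps and a stratification of the branch set by their spines. We do not reprove these refinements.
\end{remark}

\subsection{Overview of the proof}

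Write $u=a+w$, where $a$ is the average of the sheets. We wish to study the vanishing of $w$. The average solves the minimal surface system up to an error which is quadratic in $Dw$. However, it is only Lipschitz, and two derivatives are needed to subtract a function from the inner variation formula. We therefore subtract the minimiser $h$ of (a convex modification of)
\begin{equation}\label{E:functional}
\int\sqrt{\det(I+Dh^TDh)}+\tfrac23\Lambda|a-h|^{3/2}
\end{equation}
with the boundary values of $a$. We distinguish two kinds of point.

If $w$ vanishes to a finite order $\lambda$, we take $\Lambda=0$ on each small ball. This shows that $w$ satisfies the variational identities of a harmonic function, with errors of higher order than $\lambda$. Weiss' formula then shows that $w$ is nearly homogeneous of degree $\lambda$ at all small scales. Since $\lambda>1$, one more inner variation shows that $w$ is not nearly invariant along any hyperplane. These two inequalities give the dimension bound directly.

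If $w$ vanishes to infinite order, we take $\Lambda>0$ on one ball, and $h$ plays the part of the center manifold. The penalty does three things.
\begin{itemize}
\item Since $3/2>1$, its derivative is H\"older continuous, so $h\in C^2$ by Schauder theory.
\item Since $3/2<2$, it dominates quadratic terms wherever $a-h$ is small. Hence $a-h$ is controlled \emph{locally} by $w$, even against very singular weights.
\item The mean curvature of the graph of $h$ enters the inner variation only through the derivative of $|a-h|^{3/2}$. This can be integrated by parts, so no third derivative of $h$ is needed.
\end{itemize}
A Carleman estimate for $u-h$ with parameter $\tau$ then holds on any ball where $u-h$ is polynomially small in $1/\tau$. It shows that $u-h$ is much smaller still on a slightly smaller ball, so $\tau$ can be doubled. The losses of radius are summable, and so $u=Q\llbracket h\rrbracket$ near the point.

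\begin{remark}
Several ingredients are taken from earlier work. The average-free part is used directly in \cite{SW16}, and comparison with an exact minimal graph at each scale is used by Brena--De~Lellis--Franceschini \cite{BDF25}. The monotone quantities in Section \ref{sec:finite} are those of Weiss \cite{Wei99}, with a free homogeneity as in \cite{GP09}. The reflected vector field in that section gives a quantitative form of an argument at the end of \cite[Appendix B]{KMW26} (cf.~\cite{HS24}), and the covering argument is Almgren's (see \cite[Section 3.4]{Sim96}).

Halavati--Spolaor \cite{HaS25} showed how to derive Carleman estimates for Dirichlet-stationary multi-valued maps from inner and outer variations, and they used vanishing orders in place of frequency. Our computation follows theirs, with the adaptations customary for Lipschitz coefficients (cf.~\cite{AKS62, GL86}). The localising effect of a sublinear absorption term is the classical dead core phenomenon (see \cite{DV85}). What appears to be new is the use of \eqref{E:functional} as a center manifold, together with the iteration in $\tau$ which handles the nonlinear errors.
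\end{remark}

\textbf{Organisation of paper:} Section \ref{sec:prelim} fixes notation and reduces Theorem \ref{thm:main} to Theorem \ref{thm:graph}. Section \ref{sec:comparison} introduces $h$ and derives the variational identities for $u-h$. Sections \ref{sec:finite} and \ref{sec:infinite} treat the points of finite and infinite order respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}

For $u=\sum_{i=1}^Q\llbracket u_i\rrbracket$ and a single-valued $\ell$, we put $u-\ell:=\sum_i\llbracket u_i-\ell\rrbracket$. Norms and inner products of multi-valued quantities include a sum over the sheets; for instance $|Du|^2=\sum_i|Du_i|^2$. Throughout,
\[
a:=\frac1Q\sum_iu_i,\qquad w:=u-a .
\]
Since $\sum_iw_i=0$, we have $|u-\ell|^2=|w|^2+Q|a-\ell|^2$, and likewise for derivatives. Repeated indices $j,l,m\in\{1,\dots,n\}$ and $b,c\in\{1,\dots,k\}$ are summed, and $D_X:=X^j\del_j$.

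We use the a.e.\ differentiability and the chain rule for Lipschitz $Q$-valued functions \cite[Chapter 1]{DLS11}, and the area formula for their graphs \cite{DLS15}. We also use that the current carried by the graph of a Lipschitz $v:B\to\A_Q(\R^k)$, where $B$ is an open ball, has no boundary in $\R^k\times B$ \cite[Theorem 2.1]{DLS15}. Apply this to the forms $y^b\,\ext y^c\wedge\xi$, where $\xi$ is a compactly supported $(n-2)$-form on $B$. It says that, as distributions,
\begin{equation}\label{E:stokes}
\del_jJ^{bc}_l-\del_lJ^{bc}_j=\sigma^{bc}_{jl},\qquad\text{where}\quad
J_l^{bc}:=\sum_iv_i^b\del_lv_i^c,\quad
\sigma^{bc}_{jl}:=\sum_i\big(\del_jv_i^b\del_lv_i^c-\del_lv_i^b\del_jv_i^c\big).
\end{equation}

For $p\in\R^{k\times n}$ near $0$ we have $\sqrt{\det(I+p^Tp)}=1+\frac12|p|^2+O(|p|^4)$. Fix a small $\delta_0=\delta_0(n,k)>0$ and cut off the remainder outside $\{|p|\leq2\delta_0\}$. This gives a smooth, uniformly convex function $L$ with
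\[
L(p)=\sqrt{\det(I+p^Tp)}\quad\text{for }|p|\leq\delta_0,\qquad |D^2L-\mathrm{Id}|\leq C\delta_0^2\quad\text{everywhere}.
\]
We always take $\eps_0\leq\delta_0$. By the area formula, stationarity of $\mathbf{v}(u)$ gives
\begin{equation}\label{E:first-variation}
\int\sum_i\Big(DL(Du_i):\big(D[\psi(u_i,x)]-Du_iDX\big)+L(Du_i)\Div X\Big)=0
\end{equation}
for every $C^1$ vector field $(\psi(y,x),X(x))$ on $\R^k\times B_1$ with compact support in $x$.

\subsection{Reduction to a graph}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:graph}]
Let $Y_0\in\CB_V$ have density $q\leq Q$. By the constancy theorem, some tangent cone at $Y_0$ is a plane with integer multiplicity $q$. So there are rotated rescalings of $V$ about $Y_0$ which converge to $q|P_0|$. By (H1), condition (H2) eventually applies to them, with excess tending to $0$. Convergence of the masses forces $Q'=q$. Replacing $V$ by one of these rescalings, we may assume that (a) and (b) hold with $Q'=q$ and with $\sup|u|+\Lip(u)$ as small as we wish.

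We verify \eqref{E:grad} for balls $B_\rho(x)\subset B_{1/2}$. Put $E^2:=\rho^{-n-2}\int_{B_\rho(x)}|u-\ell|^2$. The left side of \eqref{E:grad} is bounded, so we may assume that $E$ is less than a small constant depending on $\CV$ and $Q$. As $u-\ell$ has bounded Lipschitz constant, this gives $|u(x)-\ell(x)|<\rho/8$. Let $Y:=(\ell(x),x)$, let $\Gamma$ rotate the graph of $D\ell$ onto $P_0$, and set
\[
W:=(\Gamma\circ\eta_{Y,\rho/2})_\#V\res B_2^{n+k}(0)\in\CV .
\]
In $B^{n+k}_\rho(Y)$ the varifold $V$ is part of the graph of $u$ over $B_\rho(x)$. Hence $W$ satisfies the mass bound in (H2), and $\hat E_W\leq CE$. The points $(u_i(x),x)$ are mapped into $B^{n+k}_{1/4}(0)$, where by (a) the support of $W$ lies in a graph over $P_0$ with Lipschitz constant at most $CE$. Thus each unit tangent vector to the graph of $u$ at these points is within $CE$ of the graph of $D\ell$. This means $|Du_i(x)-D\ell|\leq CE$ for each $i$, which is \eqref{E:grad}.

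Now let $(y,x)$ be a branch point of density $q$ on the graph of $u$. Its tangent plane is a graph over $P_0$, because $u$ is Lipschitz. So (b) gives \eqref{E:flat} at $x$, and in particular $y=a(x)$. As $(y,x)$ is singular, $x$ lies in the exceptional set of Theorem \ref{thm:graph} (rescaled to $B_{1/2}$, and with $q$ in place of $Q$). Since $a$ is Lipschitz, the branch points of density $q$ near $Y_0$ form a set of dimension at most $n-2$. A countable covering, for each $q\leq Q$, proves the first assertion.

A branch point of density less than $Q+1$ has density at most $Q$. The points of $\spt\|V\|$ at which no tangent cone is supported on a plane form a set of dimension at most $n-1$, by Almgren's stratification theorem \cite{Alm00} (see also \cite{Whi97}). This gives the second assertion.
\end{proof}

From now on $u$ is as in Theorem \ref{thm:graph}. Its hypotheses are preserved, with the same constants, when $u$ is replaced by $s^{-1}u(x+s\,\cdot)$ for $B_s(x)\subset B_1$.

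\section{The Comparison Function}\label{sec:comparison}

In this section, constants depend only on $n,k,Q$.

\subsection{The penalised problem}

\begin{lemma}\label{lemma:h}
Let $0\leq\Lambda\leq\eps_0$. If $\eps_0$ is small enough, there is $h\in C^2(\overline{B}_{1/2};\R^k)$ such that, with $z:=a-h$:
\begin{enumerate}
\item[(i)] $|Dh-p_0|+|D^2h|+|z|\leq C\big(\|Da-p_0\|_{L^\infty(B_1)}+\Lambda\big)$ on $B_{1/2}$, for every $|p_0|\leq\eps_0$;
\item[(ii)] $-\Div DL(Dh)=\Lambda|z|^{-1/2}z$ in $B_{1/2}$, the right side being $0$ where $z=0$;
\item[(iii)] $\int_{B_{1/2}}\big(|z|^2+|Dz|^2+\Lambda|z|^{3/2}\big)\leq C\int_{B_1}|Dw|^4$;
\item[(iv)] $\Lambda\int\eta^2|z|^{3/2}\leq C\int\big(\eta^2|Dw|^4+|D\eta|^2|z|^2\big)$ for every Lipschitz $\eta$ supported in $B_{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi(y):=\frac23|y|^{3/2}$ for $|y|\leq1$ and $\Psi(y):=|y|-\frac13$ for $|y|\geq1$. This function is convex, with $|D\Psi|\leq1$ and $D\Psi\in C^{0,1/2}$. Let $h$ minimise the coercive convex functional
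\[
\int_{B_1}L(Dh)+\Lambda\Psi(a-h)\qquad\text{over }a+W^{1,2}_0(B_1;\R^k).
\]
Put $f:=\Lambda D\Psi(z)$, so that $|f|\leq\Lambda$ and $f\cdot z\geq0$. Then
\begin{equation}\label{E:EL}
\int DL(Dh):D\varphi=\int f\cdot\varphi\qquad\text{for all }\varphi\in W_0^{1,2}(B_1;\R^k).
\end{equation}

\textbf{Step 1: Regularity.} Let $\varsigma:=\|Da-p_0\|_{L^\infty}+\Lambda$. Taking $\varphi=z$ gives
\[
\int\big(DL(Dh)-DL(p_0)\big):(Da-Dh)\geq0 .
\]
By uniform convexity, $\|Dh-p_0\|_{L^2}\leq C\varsigma$, and hence $\|z\|_{W^{1,2}}\leq C\varsigma$. Difference quotients give $\|D^2h\|_{L^2(B_{7/8})}\leq C\varsigma$, and each derivative $\zeta=\del_mh$ is a weak solution of
\begin{equation}\label{E:differentiated}
-\Div\big(D^2L(Dh)D\zeta\big)=\del_mf .
\end{equation}
The rest is linear theory \cite[Chapter 5]{GM12}. Compare $\zeta$ with its harmonic replacement on a ball $B_R(x)\subset B_{7/8}$. For $\rho\leq R$ this gives
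\[
\int_{B_\rho(x)}|D\zeta|^2\leq C\big((\rho/R)^n+\delta_0^4\big)\int_{B_R(x)}|D\zeta|^2+C\Lambda^2R^n .
\]
As $\delta_0$ is small, iteration yields $\int_{B_\rho(x)}|D\zeta|^2\leq C\varsigma^2\rho^{n-1}$ for $x\in B_{13/16}$ and $\rho\leq1/16$. By Morrey's lemma, $\|Dh-p_0\|_{C^{0,1/2}(B_{3/4})}\leq C\varsigma$. Hence $|z|+|Dz|\leq C\varsigma\leq1$ on $B_{3/4}$, which gives (ii) and $\|f\|_{C^{0,1/2}(B_{3/4})}\leq C\Lambda$. Now \eqref{E:differentiated} has H\"older continuous coefficients and data. The Schauder estimate gives $\|D\zeta\|_{C^{0,1/2}(B_{1/2})}\leq C\varsigma$, proving (i).

\textbf{Step 2: Energy estimates.} Let $S:=\frac1Q\sum_iDL(Du_i)-DL(Da)$. Since $\sum_iDw_i=0$, Taylor's theorem gives $|S|\leq C|Dw|^2$. By \eqref{E:EL}, and \eqref{E:first-variation} with $\psi=\varphi(x)$ and $X=0$,
\[
\int\big(DL(Da)-DL(Dh)\big):D\varphi+f\cdot\varphi=-\int S:D\varphi\qquad\text{for all }\varphi\in W^{1,2}_0(B_1;\R^k).
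\]
Take $\varphi=\eta^2z$, where $\eta$ is any Lipschitz function on $B_1$. Uniform convexity and Young's inequality give
\[
\int\eta^2\big(|Dz|^2+f\cdot z\big)\leq C\int\big(\eta^2|Dw|^4+|D\eta|^2|z|^2\big).
\]
This contains (iv). With $\eta\equiv1$ and the Poincar\'e inequality it gives (iii).
\end{proof}

We fix $\eps_0$ so small that (i), with $p_0=0$, also gives $|Dh|\leq\delta_0$ on $B_{1/2}$.

\subsection{Outer and inner variations}

For $|p|\leq\delta_0$ put
\[
G(p):=L(p)(I+p^Tp)^{-1}\in\R^{n\times n},\qquad N(p):=(I+pp^T)^{-1}\in\R^{k\times k}.
\]
As $\delta_0$ is small, $G^{\pm1/2}$ and $N^{\pm1/2}$ have operator norm at most $5/4$. With $h$ as in Lemma \ref{lemma:h}, write $G=G(Dh)$, $\langle y,y'\rangle:=y\cdot N(Dh)y'$ and $\|y\|^2:=\langle y,y\rangle$. Set
\[
v:=u-h=w+z,\qquad e:=G^{jl}\langle\del_jv,\del_lv\rangle,\qquad\CE:=|Dv|^3+\Lambda|z|^{3/2}.
\]

\begin{lemma}\label{lemma:variations}
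For every Lipschitz function $\phi$ and Lipschitz vector field $X$ with compact support in $B_{1/2}$,
\begin{align}
\left|\int\phi\,e+G^{jl}\del_j\phi\,\langle v,\del_lv\rangle\right|&\leq C\int|\phi|\big(|D^2h||v||Dv|+\CE\big)+|D\phi||v||Dv|^2,\label{E:outer}\\
\left|\int e\Div X-2G^{jl}\del_jX^m\langle\del_mv,\del_lv\rangle\right|&\leq C\int|X||D^2h||Dv|^2+|DX|\,\CE.\label{E:inner}
\end{align}
\end{lemma}

\begin{proof}
By mollification we may assume $\phi$ and $X$ are smooth. Write $A:=DL(Dh)$ and $\mathbb{A}:=D^2L(Dh)$. We use the expansions
\begin{equation}\label{E:taylor}
\begin{aligned}
L(Du_i)&=L(Dh)+A:Dv_i+\tfrac12\mathbb{A}[Dv_i,Dv_i]+O(|Dv_i|^3),\\
DL(Du_i)&=A+\mathbb{A}Dv_i+O(|Dv_i|^2),
\end{aligned}
\end{equation}
and the identity $\sum_iv_i=Qz$.

\textbf{Step 1: Expanding the first variation.} Take $\psi=\phi(x)(y-h(x))$ and $X=0$ in \eqref{E:first-variation}. By Lemma \ref{lemma:h}(ii), $\int\sum_iA:D(\phi v_i)=Q\Lambda\int\phi|z|^{3/2}$. Hence
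\begin{equation}\label{E:outer-A}
\int\sum_i\mathbb{A}[D(\phi v_i),Dv_i]
\end{equation}
is bounded in absolute value by the right side of \eqref{E:outer}.

Next use the field $(D_Xh,X)$, which is tangent to the graph of $h$. Then \eqref{E:first-variation} reads
\[
\int\sum_i\Big(L(Du_i)\Div X+DL(Du_i):\big(D_XDh-Dv_iDX\big)\Big)=0 .
\]
Insert \eqref{E:taylor}. The terms of order zero in $Dv$ give $Q\int\Div(L(Dh)X)=0$. The terms of order one give $Q$ times
\[
\int(A:Dz)\Div X+D_XA:Dz-A:(Dz\,DX)=\int\Div A\cdot D_Xz=\frac23\Lambda\int|z|^{3/2}\Div X .
\]
For the first equality, note that both sides equal $-\int A:D(D_Xz)$ when $z$ is smooth, and approximate $z$ with $A$ fixed. The second follows from Lemma \ref{lemma:h}(ii), since $|z|^{-1/2}z\cdot D_Xz=\frac23D_X|z|^{3/2}$. Hence
\begin{equation}\label{E:inner-A}
\int\sum_i\Big(\mathbb{A}[Dv_i,Dv_i]\Div X-2\mathbb{A}[Dv_iDX,Dv_i]\Big)
\end{equation}
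is bounded in absolute value by the right side of \eqref{E:inner}.

\textbf{Step 2: Removing a null Lagrangian.} For $|p|\leq\delta_0$ we have $DL(p)=L(p)F$, where $F:=p(I+p^Tp)^{-1}$. The derivative of $F$ in the direction $\xi$ is $N(p)\xi(I+p^Tp)^{-1}-F\xi^TF$. Evaluating at $p=Dh$,
\[
\mathbb{A}[\xi,\zeta]=G^{jl}\langle\xi_j,\zeta_l\rangle+\Omega^{bc}_{jl}\xi^b_j\zeta^c_l,\qquad\Omega^{bc}_{jl}:=L(Dh)\big(F^b_jF^c_l-F^b_lF^c_j\big).
\]
In \eqref{E:outer-A} and \eqref{E:inner-A}, the first term produces the left sides of \eqref{E:outer} and \eqref{E:inner}. It remains to bound the contribution of $\Omega$, which vanishes if $k=1$. This tensor is antisymmetric in $(j,l)$ and in $(b,c)$, and $|D\Omega|\leq C|D^2h|$. We suppress the indices $b,c$.

By \eqref{E:stokes}, the contribution to \eqref{E:outer-A} is
\[
\int\Omega_{jl}\big(\del_j\phi\,J_l+\tfrac12\phi\,\sigma_{jl}\big)=-\int\phi\,\del_j\Omega_{jl}\,J_l=O\left(\int|\phi||D^2h||v||Dv|\right).
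\]
Also by \eqref{E:stokes}, $\del_m\sigma_{jl}+\del_j\sigma_{lm}+\del_l\sigma_{mj}=0$. Testing this with $\frac12\Omega_{jl}X^m$ gives
\[
\int\tfrac12\Omega_{jl}\sigma_{jl}\Div X-\Omega_{jl}\sigma_{ml}\del_jX^m=O\left(\int|X||D^2h||Dv|^2\right),
\]
and the left side is exactly the contribution to \eqref{E:inner-A}.
\end{proof}

\section{Dimension Bound for Points of Finite Order}\label{sec:finite}

For $x\in B_1$ define
\[
H_x(r):=\int_{B_r(x)}|w|^2,\qquad M_x(r):=\int_{B_r(x)}\big(|w|^2+r^2|Dw|^2\big).
\]
The \emph{order} of $x$ is
\[
\lambda(x):=\sup\{\mu:M_x(r)=O(r^{n+2\mu})\text{ as }r\downarrow0\}.
\]
Suppose $x\in\CF$. Then $D\ell_x=Da(x)$ has norm at most $\eps_0$, and \eqref{E:grad} and \eqref{E:flat} give
\begin{equation}\label{E:slope}
\|Du-D\ell_x\|_{L^\infty(B_r(x))}=O(r^\alpha).
\end{equation}
Since $|w|\leq|u-\ell_x|$ and $|Dw|\leq|Du-D\ell_x|$, it follows that $\lambda(x)\geq1+\alpha$.

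\subsection{Approximate homogeneity}

For a hyperplane $P\subset\R^n$ through $0$, let $D_Pw$ denote the restriction of $Dw$ to $P$.

\begin{lemma}\label{lemma:homogeneity}
Let $x\in\CF$ have $\lambda:=\lambda(x)<\infty$. Then
\begin{equation}\label{E:homogeneous}
\int_{B_r(x)}|Dw(y)(y-x)-\lambda w(y)|^2\,\ext y=o(H_x(r))\qquad\text{as }r\downarrow0 .
\end{equation}
Moreover, there is an integer $m$ such that for all $r<1/m$ and all hyperplanes $P$,
\begin{equation}\label{E:nondegenerate}
0<H_x(3r)\leq mH_x(r)\qquad\text{and}\qquad H_x(r)\leq mr^2\int_{B_r(x)}|D_Pw|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Translate $x$ to $0$ and put $p_0:=D\ell_x$. In this proof $r$ is small, and constants may depend on $u$, $x$ and the parameter $\mu$ below, but not on $r$ or $P$.

\textbf{Step 1: Identities for $w$.} Apply Lemmas \ref{lemma:h} and \ref{lemma:variations}, with $\Lambda=0$, to $(4r)^{-1}u(4r\,\cdot)$. Call its average-free part $w^r$. By \eqref{E:slope} and Lemma \ref{lemma:h}(i) and (iii),
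\[
|Dh-p_0|+|D^2h|+|Dv|\leq Cr^\alpha\ \text{ on }B_{1/2},\qquad\|z\|_{W^{1,2}(B_{1/2})}\leq Cr^\alpha\|Dw^r\|_{L^2(B_1)}.
\]
On the left sides of \eqref{E:outer} and \eqref{E:inner}, replace $v$ by $w^r$ and $Dh$ by $p_0$. The resulting integrals are bounded by $Cr^\alpha\int_{B_1}(|w^r|^2+|Dw^r|^2)$ times $\Lip(\phi)$ and $\Lip(X)$ respectively.

Now scale back, and replace $w$ by $y\mapsto N(p_0)^{1/2}w(G(p_0)^{1/2}y)$. This makes the constant coefficients Euclidean. It suffices to prove the lemma for this new function, since the doubling inequality in \eqref{E:nondegenerate} allows all the conclusions to be transferred back. Its order at $0$ is still $\lambda$. With $T:=|Dw|^2I-2\sum_iDw_i^TDw_i$, and with $M_x$ still referring to the original function, we obtain
\begin{align}
\left|\int\phi|Dw|^2+\del_j\phi\,w\cdot\del_jw\right|&\leq Cr^{\alpha-1}\Lip(\phi)M_x(4r),\label{E:outer-w}\\
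\left|\int\tr(T\,DX)\right|&\leq Cr^{\alpha-2}\Lip(X)M_x(4r)\label{E:inner-w}
\end{align}
for $\phi$ and $X$ supported in $\overline B_r$.

Take $\phi:=\frac12(r^2-|y|^2)_+$ and $X=X_0:=\phi\,y$. Write $\dot w(y):=Dw(y)y$ and
\[
\BH(r):=\int_{B_r}|w|^2,\qquad\BD(r):=\int\phi|Dw|^2 .
\]
Let $\Err$ denote any quantity which is $O(r^{n+2\lambda+\alpha/2})$. By the definition of $\lambda$ we have $r^\alpha M_x(4r)=\Err$. So \eqref{E:outer-w}, the divergence theorem, and \eqref{E:inner-w} give, for a.e.\ $r$,
\begin{align}
\int_{B_r}w\cdot\dot w&=\BD+\Err,\label{E:id-1}\\
r\BH'=n\BH+2\int_{B_r}w\cdot\dot w&=n\BH+2\BD+\Err,\label{E:id-2}\\
r\BD'=r^2\int_{B_r}|Dw|^2&=n\BD+2\int_{B_r}|\dot w|^2+\Err.\label{E:id-3}
\end{align}

\textbf{Step 2: Weiss' formula.} For $0<\mu<\lambda+\alpha/4$ put
\[
\BW_\mu:=r^{-n-2\mu}(\BD-\mu\BH),\qquad\gamma:=2(\lambda-\mu)+\alpha/2>0 .
\]
By \eqref{E:id-1}--\eqref{E:id-3},
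\begin{align}
\BW_\mu'&=2r^{-n-2\mu-1}\int_{B_r}|\dot w-\mu w|^2+O(r^{\gamma-1}),\label{E:weiss}\\
(r^{-n-2\mu}\BH)'&=2r^{-1}\BW_\mu+O(r^{\gamma-1}).\label{E:height}
\end{align}
In particular $\BW_\mu+Cr^\gamma$ is non-decreasing, and $\BW_\mu(0+)\in[-\infty,\infty)$ exists.

First let $\mu>\lambda$. Suppose $\BW_\mu(0+)\geq0$. Then $\BW_\mu\geq-Cr^\gamma$, so \eqref{E:height} shows that $r^{-n-2\mu}\BH$ stays bounded as $r\downarrow0$. As $\BW_\mu$ is bounded above, $r^{-n-2\mu}\BD$ stays bounded too. Since $M_x(r/4)\leq C(\BH+\BD)(r)$, this contradicts $\mu>\lambda$. Therefore $\BW_\mu(0+)<0$, and for some $c>0$ and all small $r$,
\[
\mu\BH\geq\BD+cr^{n+2\mu}.
\]
It follows that $\BH>0$ and $\Err=o(\BH)$. Letting $\mu\downarrow\lambda$, we also get $\limsup_{r\downarrow0}\BD/\BH\leq\lambda$.

Now let $\mu<\lambda$. Then $\BW_\mu(0+)=0$. Integrate \eqref{E:weiss} over $(0,r)$, keeping the non-negative term only on $(r/2,r)$. This gives
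\begin{equation}\label{E:pinch}
\int_{B_{r/2}}|\dot w-\mu w|^2\leq\BD(r)-\mu\BH(r)+o(\BH(r)).
\end{equation}
As $\mu<\lambda$ is arbitrary, $\BD/\BH\to\lambda$. By \eqref{E:id-2}, $r\BH'/\BH\to n+2\lambda$, which gives the doubling inequality in \eqref{E:nondegenerate}. Now divide \eqref{E:pinch} by $\BH(r/2)$, let $r\downarrow0$, and then let $\mu\uparrow\lambda$. This proves \eqref{E:homogeneous}.

\textbf{Step 3: A reflected inner variation.} By \eqref{E:id-3} and Step 2,
\begin{equation}\label{E:energy}
r^2\int_{B_r}|Dw|^2=\big(n\lambda+2\lambda^2+o(1)\big)\BH .
\end{equation}
Since $\Div X_0=(n+2)\phi-r^2$ on $B_r$, this yields
\[
\int|Dw|^2\Div X_0=-\big(2\lambda(\lambda-1)+o(1)\big)\BH .
\]
Let $\Sigma$ be the reflection in $P$. Then $\big|T-|Dw|^2\Sigma\big|\leq C|Dw||D_Pw|$ and $\Sigma^2=I$. So \eqref{E:inner-w} with $X=\Sigma X_0$ gives
\[
\left|\int|Dw|^2\Div X_0\right|\leq Cr^2\int_{B_r}|Dw||D_Pw|+o(\BH),
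\]
uniformly in $P$. As $\lambda>1$, we conclude that $\BH\leq Cr^2\int_{B_r}|Dw||D_Pw|$ for small $r$. The Cauchy--Schwarz inequality and \eqref{E:energy} now give the last inequality in \eqref{E:nondegenerate}.
\end{proof}

\subsection{The covering argument}

\begin{prop}\label{prop:finite}
The set $\{x\in\CF:\lambda(x)<\infty\}$ has Hausdorff dimension at most $n-2$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$. For integers $j\geq m\geq1$ and rational $\mu$, let $E=E(m,j,\mu)$ be the set of $x\in B_{1-3/j}$ such that for all $r<1/j$, \eqref{E:nondegenerate} holds for every $P$ and
\[
\int_{B_{2r}(x)}|Dw(y)(y-x)-\mu w(y)|^2\,\ext y\leq\frac{\delta^2}{4nm^2}H_x(2r).
\]
By Lemma \ref{lemma:homogeneity}, these countably many sets cover the set in question.

Let $x\in E$ and $r<1/j$. Consider the quadratic form $\mathfrak q(\xi):=\int_{B_r(x)}|Dw\,\xi|^2$, with eigenvalues $q_1\geq\dots\geq q_n\geq0$. Let $\Pi$ be the span of the last $n-2$ eigenvectors. By \eqref{E:nondegenerate}, with $P$ orthogonal to the first eigenvector, $H_x(r)\leq nmr^2q_2$.

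If $x'\in E\cap B_r(x)$, then $B_r(x)\subset B_{2r}(x')\subset B_{3r}(x)$. Moreover
\[
Dw(y)(x'-x)=\big[Dw(y)(y-x)-\mu w(y)\big]-\big[Dw(y)(y-x')-\mu w(y)\big].
\]
Therefore
\[
q_2\dist^2(x'-x,\Pi)\leq\mathfrak q(x'-x)\leq\frac{\delta^2}{nm^2}H_x(3r)\leq\frac{\delta^2}{nm}H_x(r)\leq q_2\delta^2r^2 .
\]
So $E\cap B_r(x)$ lies within $\delta r$ of the $(n-2)$-plane $x+\Pi$. It can therefore be covered by $C(n)\delta^{2-n}$ balls of radius $\delta r$ centred in $E$. Iterating this covering gives
\[
\dimH E\leq n-2+\frac{\log C(n)}{\log(1/\delta)}.
\]
The same bound holds for the countable union. Now let $\delta\downarrow0$.
\end{proof}

\section{Regularity at Points of Infinite Order}\label{sec:infinite}

It remains to prove the following.

\begin{prop}\label{prop:infinite}
If $\lambda(x_0)=\infty$, then near $x_0$ we have $u=Q\llbracket h\rrbracket$ for a smooth solution $h$ of the minimal surface system.
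\end{prop}

In this section constants depend only on $n,k,Q,K$, except for those implicit in statements of vanishing to infinite order. Put $\gamma:=1/(2n+3)$ and $d_0:=4/\gamma$, and let $\delta=\delta(n,k,Q)>0$ be small. After translating and rescaling, we may assume that $x_0=0$ and
\begin{equation}\label{E:start}
\int_{B_r}|Dw|^4\leq\delta r^{d_0}\qquad\text{for }0<r\leq1 .
\end{equation}
Let $h$, $z$ and $v$ be as in Section \ref{sec:comparison}, now with $\Lambda:=\eps_0$.

For a.e.\ $x$ and every ball $B_\rho(x)\subset B_{1/2}$, we have
\begin{equation}\label{E:pointwise}
|v(x)|+|Dv(x)|\leq C\rho+C\left(\rho^{-n-2}\int_{B_\rho(x)}|v|^2\right)^{1/2}.
\end{equation}
The bound on $|v(x)|$ holds because $v$ is Lipschitz. The bound on $|Dv(x)|$ is \eqref{E:grad} with $\ell$ the first-order Taylor polynomial of $h$ at $x$, since then $|u-\ell|\leq|v|+C\rho^2$ on $B_\rho(x)$.

\subsection{The comparison function has contact of infinite order}

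\begin{lemma}\label{lemma:contact}
For every $d$ we have $\|v\|_{L^\infty(B_r)}+\|Dv\|_{L^\infty(B_r)}=O(r^d)$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
For $r\leq1/2$ let $U(r):=\int_{B_r}|z|^{3/2}$. Recall that $|z|+|Dz|\leq1$ on $B_{1/2}$. If $x\in B_{r/2}$ and $t=|z(x)|$, then $|z|\geq t/2$ on $B_{tr/2}(x)\subset B_r$. Hence $t^{n+3/2}\leq Cr^{-n}U(r)$, and so
\[
\sup_{B_{r/2}}|z|^{1/2}\leq Cr^{-1}U(r)^\gamma .
\]
Apply Lemma \ref{lemma:h}(iv) with a cut-off function equal to $1$ on $B_{r/4}$ and supported in $B_{r/2}$. This gives
\begin{equation}\label{E:recursion}
U(r/4)\leq Cr^{-3}U(r)^{1+\gamma}+C\int_{B_r}|Dw|^4 .
\end{equation}
Put $r_j:=4^{-j}/2$ and $y_j:=r_j^{-d_0}U(r_j)$. By Lemma \ref{lemma:h}(iii), \eqref{E:start}, \eqref{E:recursion} and $d_0\gamma=4$, there is $C_1=C_1(n,k,Q)$ with
\[
y_0\leq C_1\delta,\qquad y_{j+1}\leq C_1\big(y_j^{1+\gamma}+\delta\big).
\]
Choose $\delta$ so that $(2C_1\delta)^{1+\gamma}\leq\delta$. By induction $y_j\leq2C_1\delta$ for all $j$, so $U(r)=O(r^{d_0})$.

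The last term of \eqref{E:recursion} vanishes to infinite order. So if $U(r)=O(r^d)$ with $d\geq d_0$, then \eqref{E:recursion} gives $U(r)=O(r^{d+1})$. Thus $U$ vanishes to infinite order, and so does $\int_{B_r}|v|^2=\int_{B_r}(|w|^2+Q|z|^2)$. Now use \eqref{E:pointwise} with $\rho=r^d$.
\end{proof}

\subsection{A Carleman estimate}

We make the linear substitution $x\mapsto G(Dh(0))^{1/2}x$, after which the coefficient matrix $G$ equals $I$ at the origin. The inequalities \eqref{E:outer}, \eqref{E:inner}, \eqref{E:pointwise} and Lemma \ref{lemma:h}(iv) keep their form on $B_{1/3}$, with new constants. On this ball $|D^2h|$, $|v|$ and $|Dv|$ are bounded by $C$, as are the first derivatives of $G$ and of the coefficients of $\langle\cdot,\cdot\rangle$.

Write $r=|x|$. Call a pair $(\tau,s)$ \emph{good} if
\begin{equation}\label{E:good}
|v|+|Dv|\leq(r/\tau)^5\qquad\text{a.e.\ in }B_s .
\end{equation}

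\begin{lemma}\label{lemma:carleman}
There are $\tau_0<\infty$ and $s_0\in(0,1/8)$ such that if $(\tau,s)$ is good, $\tau\geq\tau_0$ and $s\leq s_0$, then
\[
\int_{B_t}|v|^2\leq C\tau s^{-2}(t/s)^\tau\qquad\text{for }0<t\leq s .
\]
\end{lemma}

\begin{proof}
For a function $\theta(r)$ write $\dot\theta:=r\theta'(r)$. Define
\[
\omega:=r^{2-n-2\tau}\exp(4\tau\sqrt r),\qquad\beta:=\tau(1-\sqrt r),\qquad\kappa:=\beta+\frac{n-2}{2}.
\]
Then $\dot\omega=-2\kappa\omega$, and $\tau/2\leq\beta\leq\kappa\leq2\tau$ for $r\leq1/4$. In particular $r^\tau\omega$ is non-increasing on $(0,1/4]$. Put
\[
\CJ:=\int_{B_s}\sqrt r\,\omega\big(|Dv|^2+\tau^2r^{-2}|v|^2\big),\qquad\CR:=\tau^3s^{-2}\omega(s).
\]
Since $\CJ\geq\tau^2(s/t)^\tau\omega(s)\int_{B_t}|v|^2$, it suffices to prove $\CJ\leq C\CR$. We write $\simeq$ for equality up to an error of size at most $C(\sqrt s\,\CJ+\CR)$.

Every test function and vector field below is understood to be multiplied by a fixed cut-off function, equal to $1$ on $B_{1/8}$ and supported in $B_{1/4}$. Outside $B_s$, each resulting integrand is bounded by $C\tau^3r^{-2}\omega\leq C\CR$. So we only record the integrals over $B_s$. By Lemma \ref{lemma:contact}, all the integrals converge, and the singularity of $\omega$ at $0$ can be removed by a cut-off and a limit.

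\textbf{Step 1: The nonlinear errors.} Recall that $|z|\leq|v|$ and $|Dw|\leq|Dv|$. Lemma \ref{lemma:h}(iv) with $\eta=\sqrt{\tau\omega}$ gives
\[
\int_{B_s}\tau\omega|z|^{3/2}\leq C\int_{B_s}\tau\omega|Dv|^4+C\int_{B_s}\tau^3r^{-2}\omega|z|^2+C\CR .
\]
By \eqref{E:good}, $\tau^2r^{-2}|z|^{1/2}\leq\tau^{-1/2}$ on $B_s$. So for large $\tau_0$ the second integral on the right is absorbed on the left. Also by \eqref{E:good}, $\tau|Dv|\leq r$ and $\tau^2r^{-1}|v|\leq r$ on $B_s$. Finally, $\tau|v||Dv|\leq r(|Dv|^2+\tau^2r^{-2}|v|^2)$. Together these give
\[
\int_{B_s}\omega\big(\tau\CE+\tau|v||Dv|+\tau^2r^{-1}|v||Dv|^2+r|Dv|^2\big)\simeq0 .
\]
Hence the right sides of \eqref{E:outer} and \eqref{E:inner} are $\simeq0$ whenever
\[
|\phi|\leq C\tau\omega,\qquad|D\phi|\leq C\tau^2r^{-1}\omega,\qquad|X|\leq Cr\omega,\qquad|DX|\leq C\tau\omega .
\]

\textbf{Step 2: Three identities.} Let $\mu:=r^{-2}\,x\cdot Gx$ and $Z:=Gx/\mu$. Since $G$ is Lipschitz and equals $I$ at $0$,
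\[
\mu=1+O(r),\qquad DZ=I+O(r),\qquad\Div(Gx)=n+O(r).
\]
For radial $\theta$ we have exactly $D_Z\theta=\dot\theta$ and $GD\theta=\mu r^{-2}\dot\theta\,Z$. Let $\ext\nu:=\mu r^{-2}\omega\,\ext x$ on $B_s$.

For $X=\omega Z$, the integrand on the left of \eqref{E:inner} is
\[
(n-2-2\kappa)\omega e+4\kappa\mu r^{-2}\omega\|D_Zv\|^2+O(r\omega|Dv|^2).
\]
As $n-2-2\kappa=-2\beta$, we obtain
\begin{equation}\label{E:c-1}
\int_{B_s}\beta\omega e\simeq\int2\kappa\|D_Zv\|^2\,\ext\nu .
\end{equation}
Taking $\phi=\beta\omega$ in \eqref{E:outer} gives
\begin{equation}\label{E:c-2}
\int_{B_s}\beta\omega e\simeq\int(2\kappa\beta-\dot\beta)\langle v,D_Zv\rangle\,\ext\nu .
\end{equation}
Lastly, put $\xi:=D_Zv-\beta v$ and $\theta:=\kappa\beta+\frac12\dot\beta$, so that $|\theta|+|\dot\theta|\leq C\tau^2$. The vector field $\theta r^{-2}\omega\|v\|^2Gx$ has divergence
\[
\mu r^{-2}\omega\Big(\big(\dot\theta-2\beta\theta+O(r\tau^2)\big)\|v\|^2+2\theta\langle v,D_Zv\rangle\Big).
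\]
Integrating, we get
\begin{equation}\label{E:c-3}
\int2\theta\langle v,\xi\rangle\,\ext\nu\simeq-\int\dot\theta\|v\|^2\,\ext\nu .
\end{equation}

\textbf{Step 3: Completing the square.} Subtract \eqref{E:c-2} from \eqref{E:c-1} and substitute $D_Zv=\xi+\beta v$. Then use \eqref{E:c-3} and $\dot\kappa=\dot\beta$. This gives
\[
0\simeq\int\Big(2\kappa\|\xi\|^2+2\theta\langle v,\xi\rangle+\beta\dot\beta\|v\|^2\Big)\ext\nu
\simeq\int\Big(2\kappa\|\xi\|^2-\big(\kappa\dot\beta+\tfrac12\ddot\beta\big)\|v\|^2\Big)\ext\nu .
\]
Here $-\dot\beta=\frac12\tau\sqrt r$ and $-\ddot\beta=\frac14\tau\sqrt r$. Therefore
\begin{equation}\label{E:c-4}
\int_{B_s}\sqrt r\,\omega\,\tau^2r^{-2}|v|^2\leq C(\sqrt s\,\CJ+\CR).
\end{equation}
Taking $\phi=\sqrt r\,\omega$ in \eqref{E:outer} gives
\[
\int_{B_s}\sqrt r\,\omega|Dv|^2\leq C\int_{B_s}\sqrt r\,\omega\,\tau r^{-1}|v||Dv|+C(\sqrt s\,\CJ+\CR).
\]
By Young's inequality and \eqref{E:c-4}, $\CJ\leq C(\sqrt s\,\CJ+\CR)$. The constant does not depend on $s$ or $\tau$. So $\CJ\leq C\CR$ if $s_0$ is small.
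\end{proof}

\subsection{Iteration and conclusion}

\begin{proof}[Proof of Proposition \ref{prop:infinite}]
We claim that, after increasing $\tau_0$, the following holds whenever $\tau\geq\tau_0$ and $1/\tau\leq s\leq s_0$:
\begin{equation}\label{E:step}
(\tau,s)\text{ is good}\quad\Longrightarrow\quad\big(2\tau,(1-\tau^{-1/2})s\big)\text{ is good}.
\end{equation}
Let $|x|=r=ts$ with $0<t\leq1-\tau^{-1/2}$, and put $\rho:=(r/\tau)^6$. Then $B_\rho(x)\subset B_{(1+1/\tau)r}\subset B_s$. As $s\geq1/\tau$, Lemma \ref{lemma:carleman} gives $\int_{B_\rho(x)}|v|^2\leq C\tau^3t^\tau$, and also $\rho^{-1}\leq\tau^{12}t^{-6}$. For large $\tau$ we therefore have
\[
\rho^{-n-4}\int_{B_\rho(x)}|v|^2\leq C\tau^{12n+51}t^{\tau-6n-24}\leq C\tau^{12n+51}\exp(-\sqrt\tau/2)\leq1 .
\]
So for a.e.\ such $x$, \eqref{E:pointwise} gives
\[
|v(x)|+|Dv(x)|\leq C\rho=C\left(\frac r\tau\right)^6\leq\left(\frac{r}{2\tau}\right)^5 .
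\]
This proves \eqref{E:step}.

By Lemma \ref{lemma:contact}, $|v|+|Dv|\leq r^{10}$ a.e.\ near $0$. Hence $(\tau,1/\tau)$ is good for some $\tau\geq\max\{\tau_0,1/s_0,4\}$. The condition $s\geq1/\tau$ is preserved by \eqref{E:step}, so we may iterate indefinitely. The radii decrease to
\[
s_\infty:=\frac1\tau\prod_{j=0}^\infty\Big(1-(2^j\tau)^{-1/2}\Big)>0 .
\]
Thus $(2^j\tau,s_\infty)$ is good for every $j$, and $v$ vanishes on $B_{s_\infty}$. So $u=Q\llbracket h\rrbracket$ and $z=0$ near the origin. By Lemma \ref{lemma:h}(ii), $h$ is a $C^2$ solution of the minimal surface system there, and it is smooth by Schauder theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The conclusion holds at every point of infinite order by Proposition \ref{prop:infinite}. The other points of $\CF$ form a set of dimension at most $n-2$ by Proposition \ref{prop:finite}.
\end{proof}

By the reduction in Section \ref{sec:prelim}, this also completes the proof of Theorem \ref{thm:main}.

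\end{document}
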